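\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^N}
\newcommand{\Mgs}{M_{\mathrm{gs}}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Minimal mass dynamics for NLS with inverse-square potential]
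{Classification in $L^2$ of the minimal mass solutions of the $L^2$ critical NLS with inverse-square potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the behavior of all $L^2$ solutions of
\[
i\partial_t u+\Delta u+\frac{c}{|x|^2}u+|u|^{\frac4N}u=0,
\qquad N\ge3,\quad 0<c<\frac{(N-2)^2}{4},
\]
whose mass equals that of the ground state. Such a solution either scatters in both time directions or is, up to the symmetries of the equation, the ground state standing wave or its pseudo-conformal transform. Csobo and Genoud classified the solutions which belong to $H^1$ and blow up in finite time. We remove both assumptions, in every dimension and for every coupling constant in the above range, and we require no symmetry or decay. The proof rests on a virial functional which is bounded on $L^2$, and on an approximation of rough solutions, uniform in time, by $H^1$ solutions of an equation with a feedback term.
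\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the long time behavior of the focusing $L^2$ critical nonlinear Schr\"odinger equation (NLS) with an attractive inverse-square potential,
\begin{equation}\label{nls}
i\partial_t u+\Delta u+\frac{c}{|x|^2}u+|u|^{p-1}u=0,\qquad u(0,\cdot)=u_0\in L^2(\rn).
\end{equation}
Throughout, $N\ge3$, $p=1+\frac4N$ and $0<c<c_*=(N-2)^2/4$. By Hardy's inequality, the quadratic form
\[
H(u)=\int_{\rn}|\nabla u|^2dx-c\int_{\rn}\frac{|u|^2}{|x|^2}dx
\]
is then comparable to $\|\nabla u\|_2^2$, where $\|\cdot\|_r$ is the norm of $L^r(\rn)$. We write $L=-\Delta-c|x|^{-2}$ for the associated self-adjoint operator, with form domain $H^1(\rn)$, and we set $q=p+1$.

Finite time blow-up at the minimal mass was described by Csobo and Genoud \cite{CG} for $H^1$ data. Mukherjee, Nam and Nguyen \cite{MNN} proved that the ground state is unique (see also \cite{YZZ}), and they extended the result of \cite{CG} to $c=c_*$, again in the energy space. Very recently, Liu \cite{Liu} proved scattering for all $L^2$ data with mass strictly below that of the ground state. These works leave two questions open at the minimal mass. Are there other finite time blow-up solutions, with infinite energy? And can a global solution fail to scatter without being a standing wave? To our knowledge the second question was open even in $H^1$. We show that the answer to both is no.

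To state the results, let us call \emph{solution} on an interval $I$ a function $u\in C(I;L^2)\cap L^q_{\mathrm{loc}}(I;L^q)$ which satisfies the Duhamel formula for \eqref{nls} with the group $e^{-itL}$. Given the Strichartz estimates of \cite{BPST1,BPST2}, the local theory is the same as for $c=0$; see \cite[Section~3]{KV} and \cite[Section~2]{Liu}.

\begin{theorem}[Local theory]\label{local.thm}
For each $u_0\in L^2(\rn)$ there is a unique maximal solution $u$ of \eqref{nls}, defined on an interval $(T_-,T_+)\ni0$. Its mass $\|u(t)\|_2$ is constant. Moreover, $\|u\|_{L^q([0,T_+)\times\rn)}<\infty$ if and only if $u$ scatters forward, that is, $T_+=+\infty$ and $e^{itL}u(t)$ converges in $L^2$ as $t\to+\infty$. The same holds for negative times.
\end{theorem}

As is customary in $L^2$, we say that $u$ \emph{blows up forward} if it does not scatter forward, whether or not $T_+$ is finite. The equation is invariant under time translations, phase rotations, the scaling $u\mapsto\lambda^{N/2}u(\lambda^2t,\lambda x)$ and the time reversal $u\mapsto\bar u(-t,x)$. Solutions in $H^1$ also conserve the energy
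\[
E(u)=\tfrac12H(u)-\tfrac1q\|u\|_q^q.
\]

The \emph{ground state} $Q$ is the unique positive radial $H^1$ solution of
\begin{equation}\label{gs}
LQ+Q-Q^p=0,
\end{equation}
see \cite{CG} and \cite[Section~6]{MNN}. Let $\Mgs=\|Q\|_2$. We take from \cite{CG} that $E(Q)=0$, that
\begin{equation}\label{GN}
E(f)\ge\tfrac12H(f)\Big(1-\big(\|f\|_2/\Mgs\big)^{4/N}\Big),\qquad f\in H^1(\rn),
\end{equation}
and that
\begin{equation}\label{varchar}
f\in H^1,\quad \|f\|_2=\Mgs,\quad E(f)\le0\quad\Longrightarrow\quad f=e^{i\gamma_0}\lambda_0^{N/2}Q(\lambda_0\,\cdot)
\end{equation}
for some $\gamma_0\in\R$, $\lambda_0>0$. No blow-up occurs below $\Mgs$.

\begin{theorem}[Liu \cite{Liu}]\label{sub.thm}
For each $m<\Mgs$, the solutions with $\|u_0\|_2\le m$ are global and satisfy $\|u\|_{L^q(\R\times\rn)}\le C(m)$.
\end{theorem}

We do not assume Theorem~\ref{sub.thm}: a different proof of it comes out of our argument. At the mass $\Mgs$, two families of solutions blow up forward. They are the standing waves
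\begin{equation}\label{wave}
W_{\lambda_0,\gamma_0}(t,x)=e^{i\gamma_0}e^{i\lambda_0^2t}\lambda_0^{N/2}Q(\lambda_0x)
\end{equation}
and their pseudo-conformal transforms
\begin{equation}\label{pc}
S_{T,\lambda_0,\gamma_0}(t,x)=e^{i\gamma_0}e^{i\frac{\lambda_0^2}{T-t}}e^{-i\frac{|x|^2}{4(T-t)}}
\Big(\frac{\lambda_0}{T-t}\Big)^{N/2}Q\Big(\frac{\lambda_0x}{T-t}\Big),\qquad t<T.
\end{equation}
The latter scatter backward, since $\|S_{T,\lambda_0,\gamma_0}(t)\|_q^q=C(T-t)^{-2}$. Our main result is that there are no others.

\begin{theorem}\label{main.thm}
Let $N\ge3$, $0<c<c_*$, and let $u_0\in L^2(\rn)$ satisfy $\|u_0\|_2=\Mgs$. Suppose that the maximal solution $u$ of \eqref{nls} does not scatter forward. Then there are $\lambda_0>0$ and $\gamma_0\in\R$ such that
\[
u=S_{T_+,\lambda_0,\gamma_0}\quad\text{if }T_+<+\infty,
\qquad\qquad
u=W_{\lambda_0,\gamma_0}\quad\text{if }T_+=+\infty.
\]
\end{theorem}

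The main theorem of \cite{CG} is the case $u_0\in H^1$, $T_+<+\infty$.

\begin{corollary}\label{main.cor}
Let $\|u_0\|_2=\Mgs$.
\begin{enumerate}
\item[(a)] The solution is global and scatters in both directions, unless it is of the form \eqref{wave} or \eqref{pc}, or is the time reversal of \eqref{pc}. In particular, it scatters in both directions if $u_0$ is not radial, or if $u_0\notin H^1$, or if $|x|u_0\notin L^2$.
\item[(b)] If $u_0\in H^1$ and $T_+=+\infty$, then $\sup_{t\ge0}\|u(t)\|_{H^1}<\infty$.
\end{enumerate}
\end{corollary}

For $c=0$, finite time blow-up in $H^1$ at the minimal mass was classified by Merle \cite{Merle}, and global radial $H^1$ solutions in dimensions $N\ge4$ by Killip \emph{et al.}~\cite{KLVZ}. The classification in $L^2$ is due to Dodson \cite{D1,D2}, for $N\le15$. Ma, Miao and Zheng \cite{MMZ} obtained its analogue for the Hartree equation. We owe our overall plan to Dodson. One first shows that the solution approaches the orbit of $Q$ along a sequence of times (see also Fan \cite{Fan}). One then reduces to solutions trapped near this orbit, and proves for them a virial bound and the almost monotonicity of the scale.

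Dodson carries out this plan with frequency truncations and long time Strichartz estimates, using the smoothness of the ground state. Here $Q$ is unbounded at the origin, and the Sobolev spaces defined by $L$ agree with the usual ones only in a range that shrinks as $c\to c_*$. A similar obstacle is pointed out in \cite{LiuINLS} for the NLS with nonlinearity $|x|^{-b}|u|^{(4-2b)/N}u$, where threshold results are proved in $H^1$ and the $L^2$ problem is left open. We use two other tools.

The first is Proposition~\ref{shadow.prop}. It shows that a solution which is precompact modulo scaling stays close, for arbitrarily long times, to an $H^1$ solution of \eqref{nls} with a smooth, square integrable forcing term. This term is a feedback acting on the low frequencies of the difference. The idea is adapted from determining modes and data assimilation for dissipative equations \cite{FP,AOT}. As in the long time Strichartz estimates of \cite{D0,Liu}, the gain comes from local smoothing. The second tool is a Lyapunov functional defined on $L^2$ near $Q$ (Proposition~\ref{lyap.prop}). It combines the virial structure of Merle and Rapha\"el \cite{MR} with Soffer's observation \cite{Soffer} that suitable bounded functions of the generator of dilations have a positive commutator with $-\Delta$.

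\subsection{The endpoint $c=c_*$}
Our proof does not cover $c=c_*$. It uses the endpoint Strichartz estimate and the fact that $Q\in H^1$, and both fail there. For this value the classification is known for finite time blow-up in the energy space \cite{MNN}.

\section{Ground states and linear estimates}\label{prelim.sec}

We write $2^*=\frac{2N}{N-2}$, $2_*=\frac{2N}{N+2}$, $\ip fg=\re\int f\bar g$, and
\[
F(z)=|z|^{p-1}z,\qquad D_\lambda f=\lambda^{-N/2}f(\cdot/\lambda),\qquad \Lambda=\tfrac N2+x\cdot\nabla.
\]
The differential $F'(z)$ is a real linear map of $\mathbb C$. With $\alpha=\min\{1,4/N\}$, H\"older's inequality gives, for $f,g$ in a bounded subset of $L^2$,
\begin{equation}\label{Fest}
\|F(f)-F(g)\|_{2_*}\lesssim\|f-g\|_{2^*},\qquad \|F'(f)-F'(g)\|_{N/2}\lesssim\|f-g\|_2^\alpha.
\end{equation}

\subsection{The ground state and the energy}
Let $V=F'(Q)$ and $\cL=L+1-V$. For real $z_1,z_2$ we have $\cL(z_1+iz_2)=L_+z_1+iL_-z_2$, where $L_+=L+1-pQ^{p-1}$ and $L_-=L+1-Q^{p-1}$. The next lemma is proved by classical arguments; the one for the radial sector is that of \cite{CGNT}.

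\begin{lemma}\label{Q.lem}
\emph{(a)} As a function of $r=|x|>0$, $Q$ is smooth, $Q'<0$, $Q$ decays exponentially, and $|r^kQ^{(k)}|\lesssim(1+r)^kQ$ for $k=1,2$. Each $\psi\in\{Q,\Lambda Q,|x|^2Q\}$ satisfies $\psi\in H^1\cap L^{2_*}$, $\Lambda\psi\in L^2$ and $L\psi\in L^{2_*}$. Moreover,
\begin{equation}\label{alg}
L_-Q=0,\quad L_+Q=-(p-1)Q^p,\quad L_+\Lambda Q=-2Q,\quad L_-(|x|^2Q)=-4\Lambda Q.
\end{equation}

\emph{(b)} If $z\in H^1\setminus\{0\}$ and $\ip zQ=\ip z{iQ}=\ip z{|x|^2Q}=0$, then $\ip{\cL z}z>0$.
\end{lemma}

\begin{proof}
(a) The Schwarz symmetrization $Q^*$ has $E(Q^*)\ge0=E(Q)$ by \eqref{GN}. Hence $\int|x|^{-2}(Q^*)^2=\int|x|^{-2}Q^2$, and $Q=Q^*$ by \cite[Theorem~3.4]{LL}. So $h=-Q'\ge0$. Differentiating \eqref{gs} gives
\begin{equation}\label{super}
\Big(L_++\frac{N-1}{r^2}\Big)h=\frac{2c}{r^3}Q>0,\qquad r>0.
\end{equation}
At a zero of $h$ the left-hand side would equal $-h''\le0$. Thus $h>0$.

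Since $Q$ is decreasing and in $L^2$, we have $Q^{p-1}\lesssim r^{-2}$. The exponential decay follows by comparison. Also $|\Delta Q|\lesssim(1+r^{-2})Q$, so Harnack's inequality and the interior gradient estimate, on balls of radius $\min\{1,r/4\}$, give the bound on $Q'$. The equation gives the bound on $Q''$. Together with $Q/|x|\in L^2$, these bounds give the properties of $\psi$ and $\Lambda\psi$. The identities \eqref{alg} hold for $x\ne0$ by direct calculation. They hold in $H^{-1}$ because $C_0^\infty(\rn\setminus\{0\})$ is dense in $H^1$, and they imply $L\psi\in L^{2_*}$.

(b) By \eqref{GN}, $Q$ minimizes $E$ at fixed mass. Hence $L_+\ge0$ on $Q^\perp$, and a real $z_1\perp Q$ with $\ip{L_+z_1}{z_1}=0$ satisfies $L_+z_1\in\R Q$. We claim that $\ker L_+=\{0\}$.

On spherical harmonics of degree at least one, the substitution $\psi=h\tilde\psi$ and \eqref{super} give $\ip{L_+\psi}\psi\ge\int\frac{2cQ}{r^3h}|\psi|^2$. This holds first for $\psi$ compactly supported away from $0$, and then in $H^1$ by Fatou's lemma. So any $\psi\in\ker L_+$ is radial.

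Suppose that $\psi\ne0$ has two zeros $0<r_1<r_2$. Some nontrivial combination $\phi$ of $\psi1_{\{r<r_1\}}$ and $\psi1_{\{r_1<r<r_2\}}$ is orthogonal to $Q$, and $\ip{L_+\phi}\phi=0$. Thus $L_+\phi\in\R Q$. Since $\phi=0$ for $r>r_2$, we get $L_+\phi=0$, and then $\phi=0$ by uniqueness for the ODE, a contradiction. On the other hand, $\psi$ is orthogonal to $Q$ and $Q^p$ by \eqref{alg}. So $\psi$ changes sign at exactly one point $r_0$. Then $\psi Q(Q^{p-1}-Q(r_0)^{p-1})$ has a constant sign and zero integral, which is impossible. The claim follows.

Now let $z=z_1+iz_2$ be as in (b). If $\ip{L_+z_1}{z_1}=0$, the claim and \eqref{alg} give $z_1\in\R\Lambda Q$. Since $\ip{\Lambda Q}{|x|^2Q}=-\|xQ\|_2^2\neq0$, we get $z_1=0$. Finally, $\ip{L_-z_2}{z_2}\ge\int Q^2|\nabla(z_2/Q)|^2$, which is positive when $0\ne z_2\perp Q$.
\end{proof}

\begin{lemma}\label{energy.lem}
Let $\cK\subset L^2$ be compact.
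\begin{enumerate}
\item[(a)] There are $\delta_1,C>0$ such that $H(w)\le4E(w)+C$ for all $w\in H^1$ with $\dist_{L^2}(w,\cK)\le\delta_1$.
\item[(b)] If $w_n\in H^1$, $w_n\to g$ in $L^2$ and $\limsup E(w_n)\le0$, then $g\in H^1$ and $E(g)\le0$.
\item[(c)] If $\cK$ contains no $g\in H^1$ with $E(g)\le0$, then there are $\delta_1,\kappa>0$ such that $E(w)\ge\kappa(1+H(w))$ for all $w\in H^1$ with $\dist_{L^2}(w,\cK)\le\delta_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Split $w$ at a frequency so large that the high frequency part has $L^2$ norm at most $2\delta_1$. The Bernstein and Gagliardo--Nirenberg inequalities give $\|w\|_q^q\le C(\cK,\delta_1)+C\delta_1^{4/N}H(w)$, which proves (a). In (b), the sequence is bounded in $H^1$ by (a), so it converges weakly in $H^1$ and strongly in $L^q$. In (c), part (b) shows that $E$ has a positive lower bound near $\cK$, and we combine this with (a).
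\end{proof}

\subsection{Strichartz and smoothing estimates}
Let $U(t)=e^{-itL}$ and $U_0(t)=e^{it\Delta}$. For an interval $I$, let $X(I)$ be the space of $y\in C(I;L^2)$ with finite norm
\[
\|y\|_{X(I)}=\|y\|_{L^\infty_tL^2_x}+\|y\|_{L^2_tL^{2^*}_x}+\||x|^{-1}y\|_{L^2_{t,x}}.
\]
This norm controls that of $L^q_{t,x}$. Let $Y(I)=L^{q'}_{t,x}+L^2_tL^{2_*}_x+|x|^{-1}L^2_{t,x}$. Given $t_*\in I$, put $\cD h(t)=-i\int_{t_*}^tU(t-t')h(t')dt'$, and define $\cD_0$ likewise with $U_0$. Then
\begin{equation}\label{str}
\|U(\cdot)f\|_{X(I)}\lesssim\|f\|_2,\qquad\|\cD h\|_{X(I)}\lesssim\|h\|_{Y(I)},
\end{equation}
and the same holds for $U_0$ and $\cD_0$. The free case is the Keel--Tao estimate \cite{KT} in its Lorentz form, with $L^2_tL^{2^*,2}_x$ on the left, together with $\||x|^{-1}f\|_2\lesssim\|f\|_{L^{2^*,2}}$. The case $c>0$ follows, as in \cite{BM}, from the bound $\sup_{z\notin\R}\||x|^{-1}(L-z)^{-1}|x|^{-1}\|_{L^2\to L^2}<\infty$ of \cite{BPST2} and the identities (for $t_*=0$)
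\[
\cD_0-\cD=c\,\cD_0|x|^{-2}\cD=c\,\cD|x|^{-2}\cD_0,\qquad
U_0-U=c\,\cD_0|x|^{-2}U=c\,\cD|x|^{-2}U_0.
\]
These identities also show that, for $y\in X(I)$ and $h\in Y(I)$, the equation $i\partial_ty=Ly+h$ has the same meaning in the sense of Duhamel and of distributions. So the solutions of \eqref{nls} are exactly the distributional solutions which lie in $X$ locally in time. This class is invariant under the pseudo-conformal transformation.

We use two standard consequences of \eqref{str}; see \cite[Section~3]{KV}. If $\|U(\cdot-t_*)f\|_{L^q(I\times\rn)}$ is small, then the solution with $u(t_*)=f$ exists on $I$ and is small in $L^q_{t,x}$; data may likewise be prescribed at $t=\pm\infty$. Next, suppose that $\|v\|_{X(I)}\le K$ and that
\[
\delta=\|f-v(t_*)\|_2+\|i\partial_tv-Lv+F(v)\|_{Y(I)}
\]
is small in terms of $K$. Then the solution with $u(t_*)=f$ exists on $I$, and $\|u-v\|_{X(I)}\le C(K)\delta$. We refer to this as \emph{stability}.

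A \emph{Galilean transformation} is a map $(\cT y)(t)=U_0(t)TU_0(-t)y(t)$, where $Tf=e^{ix\cdot\xi_0}f(\cdot-x_0)$. It commutes with $i\partial_t+\Delta$ and with $F$, and $|\cT y|(t,x)=|y|(t,x-x_0-2t\xi_0)$.

\begin{lemma}\label{smooth.lem}
Let $A=|x|^{-3/4}|\nabla|^{1/4}$.
\begin{enumerate}
\item[(a)] $\|A\cD h\|_{L^2_{t,x}}\lesssim\||x|h\|_{L^2_{t,x}}$.
\item[(b)] The set $\{z\in L^2:\|Az\|_2\le1\}$ is precompact in $L^2_{\mathrm{loc}}(\rn)$.
\item[(c)] Let $I$ be compact, let $y_n$ be bounded in $X(I)$, and let $(i\partial_t-L)y_n$ be bounded in $L^2_tL^{2_*}_x$. Then, for any Galilean transformations $\cT_n$, the sequence $\cT_n^{-1}y_n$ is precompact in $L^2_{\mathrm{loc}}(I\times\rn)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Kato and Yajima \cite{KY} proved that $A(-\Delta-z)^{-1}A^*$ is bounded on $L^2$, uniformly in $z\notin\R$; see also \cite{MY}. By Plancherel's theorem in time, $A\cD_0A^*$ is bounded on $L^2_{t,x}$. The Stein--Weiss inequality $\||x|^{-1}z\|_2\lesssim\|Az\|_2$ shows that $|x|^{-1}=A^*B$ with $B$ bounded on $L^2$. This gives (a) for $\cD_0$. Now use $\cD h=\cD_0(h-c|x|^{-2}\cD h)$ and \eqref{str}.

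(b) We have $z(x)=C\int|x-y|^{1/4-N}|y|^{3/4}(Az)(y)dy$. Restrict $x$ to a ball $\{|x|\le\rho\}$. The region $|y|\le2\rho$ contributes a weakly singular, hence compact, operator. In the region $|y|>2\rho$ the kernel is $O(|y|^{1-N})$, hence Hilbert--Schmidt.

(c) Cut $I$ into intervals $I_j=[t_j,t_{j+1}]$ of length at most $\tau$, and treat the potential as a source term. The free version of \eqref{str} gives
\[
\sum_j\|y_n-U_0(\cdot-t_j)y_n(t_j)\|^2_{L^\infty(I_j;L^2)}\lesssim1.
\]
So, up to an error $O(\tau^{1/2})$ in $L^2_{t,x}$, the function $\cT_n^{-1}y_n$ is on each $I_j$ a free wave with bounded mass. Such waves form a precompact set in $L^2_{\mathrm{loc}}$, by the local smoothing effect. Since $\tau$ is arbitrary, (c) follows.
\end{proof}

\section{Construction of $H^1$ approximations}\label{shadow.sec}

The energy and the virial identity are not available for $L^2$ solutions. We will apply them to nearby solutions of the forced equation
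\begin{equation}\label{forced}
i\partial_tv=Lv-F(v)+f.
\end{equation}

\begin{lemma}\label{forced.lem}
Let $I$ be compact, and let $f\in L^\infty(I;C^2)$ be supported in a fixed compact subset of $\rn\setminus\{0\}$. Let $v\in X(I)$ solve \eqref{forced}, with $v(t_*)\in H^1$ for some $t_*\in I$. Then $v\in C(I;H^1)$, and
\begin{equation}\label{laws}
\frac{d}{dt}\frac12\|v\|_2^2=\ip v{-if},\qquad\frac d{dt}E(v)=\ip{Lv-F(v)}{-if}.
\end{equation}
Let $b(t,x)=b_0(\mu(t)x)$, where $\mu>0$ is Lipschitz and $b_0$ is a smooth radial vector field, equal to $x$ near $0$ and to a multiple of $x/|x|$ near infinity. Let $B=b\cdot\nabla+\frac12\dv b$. Then
\begin{multline}\label{mor}
\frac d{dt}\frac12\im\int\bar v\,b\cdot\nabla v
=\sum_{j,k}\int\partial_jb_k\re(\partial_jv\,\partial_k\bar v)
-\int\Big(\frac14\Delta\dv b+c\frac{b\cdot x}{|x|^4}\Big)|v|^2\\
-\frac2{Nq}\int(\dv b)|v|^q+\frac12\im\int\bar v\,\partial_tb\cdot\nabla v-\ip{Bf}v.
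\end{multline}
These identities hold in time-integrated form.
\end{lemma}

\begin{proof}
Replace $F$ by the Lipschitz function $F_n(z)=F(z)/(1+|z|^{p-1}/n)$, and let $E_n\ge E$ be the corresponding energy. Since $U$ is a bounded group on $H^1$, the modified equation has a solution $v_n\in C(I;H^1)$ with $v_n(t_*)=v(t_*)$. Its source term lies in $L^\infty(I;H^1)$, so the analogues of \eqref{laws} hold for $v_n$.

The analogue of \eqref{mor} holds as well. It suffices to check it for $b$ independent of $t$. Replace $B$ by $B_\tau=(e^{\tau B}-e^{-\tau B})/2\tau$, which is bounded on $H^1$, differentiate $\frac12\ip{iv_n}{B_\tau v_n}$, and let $\tau\to0$. Only the term $\ip{Lv_n}{B_\tau v_n}$ needs comment. It equals $\frac1{2\tau}(H_\tau-H_0)(e^{-\tau B}v_n,v_n)$, where $H_\tau(g_1,g_2)=\ip{Le^{\tau B}g_1}{e^{\tau B}g_2}$. A change of variables along the flow of $b$ and Hardy's inequality show that $H_\tau$ is differentiable in $\tau$, as a bounded form on $H^1$. The limit gives the first two terms of \eqref{mor}.

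We have $|F_n'(z)|\lesssim|z|^{p-1}$ uniformly in $n$, and $F_n(v)\to F(v)$ in $L^{q'}_{t,x}$. So the stability argument gives $v_n\to v$ in $X(I)$. Therefore
\[
E_n(v_n(t))\to E(v(t_*))+\int_{t_*}^t\big(\ip v{-iLf}-\ip{F(v)}{-if}\big)dt'
\]
uniformly on $I$. By Lemma~\ref{energy.lem}(a) with $\cK=v(I)$, the sequence $v_n$ is bounded in $L^\infty(I;H^1)$. Thus $v(t)\in H^1$, $v_n\to v$ in $C(I;L^q)$, and $E(v(t))$ is at most the above limit. Exchanging the roles of $t$ and $t_*$ gives equality. It follows that $v\in C(I;H^1)$ and that $v_n(t)\to v(t)$ in $H^1$ for every $t$. The remaining identities pass to the limit by dominated convergence.
\end{proof}

The point of the next result is that its constants do not depend on the interval or on the scale function.

\begin{proposition}\label{shadow.prop}
Let $\cK\subset L^2$ be compact. There are $\delta_0,C>0$ and a compact set $\Omega\subset\rn\setminus\{0\}$ with the following property. Let $u$ solve \eqref{nls} on a compact interval $I$, and let $\lambda:I\to(0,\infty)$ be continuous, with $D_{\lambda(t)}^{-1}u(t)\in\cK$ on $I$. Let $t_*\in I$, and let $v_*\in H^1$ satisfy $\|v_*-u(t_*)\|_2\le\delta\le\delta_0$. Then there are $v$ and $f$ as in Lemma~\ref{forced.lem}, with $v(t_*)=v_*$, such that $r=v-u$ satisfies
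\begin{equation}\label{close}
\|r\|_{X(I)}\le C\delta,
\end{equation}
and $f=\lambda^{-2}D_\lambda g$, where
\begin{equation}\label{gbound}
\supp g(t)\subset\Omega,\qquad\|g(t)\|_{C^2}\le C\min\big\{\|r(t)\|_2,\ \lambda(t)\|r(t)\|_{2^*}\big\}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: The feedback.}
Let $\epsilon,\sigma\in(0,1)$, to be fixed in this order. By \eqref{Fest}, $F'(\cK)$ is compact in $L^{N/2}$. Choose a finite $\epsilon$-net $\{Z_k\}$ for it, consisting of smooth matrix valued functions supported in a compact set $\Omega\subset\rn\setminus\{0\}$. For a suitable step function $k(t)$, the potential $Z(t,x)=\lambda(t)^{-2}Z_{k(t)}(x/\lambda(t))$ satisfies
\[
\|F'(u(t))-Z(t)\|_{N/2}\le2\epsilon,\qquad\|Z(t)\|_{N/2}\le C_0,\qquad\||x|Z(t)\|_N\le C_\epsilon.
\]
Here and below, $C_0$ denotes constants that depend on $\cK$ but not on $\epsilon$ or $\sigma$.

Let $\Pi(t)$ be the convolution with a standard mollifier at scale $\sigma\lambda(t)$. We solve \eqref{forced} with $v(t_*)=v_*$ and
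\[
f=Z\Pi(v-u).
\]
The operators $Z(t)\Pi(t)$ are bounded on $L^2$, uniformly on $I$. So the usual contraction argument gives a local solution in $X$, which extends as long as its $X$ norm stays bounded. Young's inequality and scaling give \eqref{gbound}. It remains to prove \eqref{close} as an a priori estimate.

\medskip\noindent
\emph{Step 2: The a priori estimate.}
We have
\[
i\partial_tr=Lr-e-h,\qquad e=F(u+r)-F(u)-Zr,\qquad h=Z(1-\Pi)r.
\]
Work on a compact interval of existence containing $t_*$ on which $\|r(t)\|_2^\alpha\le\epsilon$. There $\|e\|_{2_*}\le C_0\epsilon\|r\|_{2^*}$, by \eqref{Fest}. Hence \eqref{str} gives
\begin{equation}\label{split}
r=r_1-\cD h,\qquad\|r_1\|_X\le C_0(\delta+\epsilon\|r\|_X).
\end{equation}
By Lemma~\ref{smooth.lem}(b) and scaling,
\[
\|Z(t)(1-\Pi(t))z\|_{2_*}\le\vartheta_\epsilon(\sigma)\|Az\|_2,
\]
where $\vartheta_\epsilon(\sigma)$ does not depend on $t$ and tends to $0$ as $\sigma\to0$. Also $\||x|h\|_2\le2C_\epsilon\|r\|_{2^*}$. We insert \eqref{split} in the definition of $h$ and use Lemma~\ref{smooth.lem}(a):
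\[
\|h\|_{L^2_tL^{2_*}_x}\le C_0\|r_1\|_X+\vartheta_\epsilon(\sigma)\|A\cD h\|_{L^2_{t,x}}
\le C_0\|r_1\|_X+C_0C_\epsilon\vartheta_\epsilon(\sigma)\|r\|_X.
\]
Going back to \eqref{split}, we find
\[
\|r\|_X\le C_0\delta+C_0\big(\epsilon+C_\epsilon\vartheta_\epsilon(\sigma)\big)\|r\|_X.
\]
Choose $\epsilon$, and then $\sigma$, so that the last coefficient is at most $\frac12$. Then $\|r\|_X\le2C_0\delta$. For $\delta_0$ small, a continuity argument extends $v$ and this bound to all of $I$.
\end{proof}

\section{Compactness and the sharp scattering criterion}\label{compact.sec}

In this section we show that a minimal mass blow-up solution comes arbitrarily close to the orbit of $Q$. Theorem~\ref{sub.thm} follows along the way.

\subsection{Compactness}
Let $m_c$ be the supremum of those $m$ for which the solutions with mass at most $m$ are global and uniformly bounded in $L^q(\R\times\rn)$. The small data theory and \eqref{wave} give $0<m_c\le\Mgs$. Let $Q_0$ be the ground state for $c=0$. Then $E(Q_0)=-\frac c2\int|x|^{-2}Q_0^2<0$, so $\Mgs<\|Q_0\|_2$ by \eqref{GN}. We use two known results for $c=0$.
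\begin{itemize}
\item (Dodson \cite{D0}.) Every solution of $i\partial_tv+\Delta v+F(v)=0$ with $\|v\|_2<\|Q_0\|_2$ is global and belongs to $L^q(\R\times\rn)$.
\item (B\'egout--Vargas \cite{BV}; see also \cite[Section~4]{KV}.) Let $f_n$ be bounded in $L^2$, with $\liminf\|U_0(\cdot)f_n\|_{L^q_{t,x}}>0$. Then, along a subsequence, $T_n^{-1}U_0(\tau_n)D_{\lambda_n}^{-1}f_n$ has a nonzero weak limit, for some $\tau_n\in\R$, $\lambda_n>0$ and $T_nf=e^{ix\cdot\xi_n}f(\cdot-x_n)$.
\end{itemize}
The following proposition is the analogue of a result of Tao, Visan and Zhang \cite{TVZ}. A version of it is used below the threshold in \cite{Liu}, where \eqref{escape} also appears. We include a proof, since we need it when $m_c=\Mgs$.

\begin{proposition}\label{PS.prop}
Let $u_n$ be maximal solutions with $\limsup\|u_n(0)\|_2\le m_c$. Suppose that their $L^q_{t,x}$ norms on $\{t\ge0\}$ and on $\{t\le0\}$, which may be infinite, both tend to $+\infty$. Then, along a subsequence, $D_{\lambda_n}^{-1}u_n(0)$ converges in $L^2$ for some $\lambda_n>0$.
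\end{proposition}

\begin{proof}
We pass to subsequences without comment.

\medskip\noindent
\emph{Step 1: Extraction of a profile.}
Let $y_n=U(\cdot)u_n(0)$. By the small data theory, $\|y_n\|_{L^q_{t,x}}\gtrsim1$. Cut $\R$ into $J$ intervals $I_j$, depending on $n$, on each of which $\||x|^{-1}y_n\|_{L^2_{t,x}}\lesssim J^{-1/2}$. Pick $t^j\in I_j$. The free version of \eqref{str} gives
\[
\sum_j\|y_n-U_0(\cdot-t^j)y_n(t^j)\|^q_{L^q(I_j\times\rn)}\lesssim J^{1-q/2}.
\]
Fixing $J$ large, we find times $t_n$ with $\|U_0(\cdot)y_n(t_n)\|_{L^q_{t,x}}\gtrsim1$. After rescaling $u_n$, we thus have $T_n^{-1}U_0(\tau_n)y_n(t_n)\wto\phi_0\ne0$. We may assume that either $T_n=\mathrm{Id}$ (the \emph{centered} case) or $|x_n|+|\xi_n|\to\infty$ (the \emph{escaping} case). Let $\cT_n$ be the Galilean transformation defined by $T_n$. Put $U_\infty=U$ in the centered case and $U_\infty=U_0$ in the escaping case.

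In the escaping case,
\begin{equation}\label{escape}
\||x|^{-1}\cT_ny\|_{L^2(\R\times\rn)}\to0\qquad\text{for all }y\in L^2_tL^{2^*,2}_x.
\end{equation}
Indeed, by density we may take $y$ bounded with compact support. The square of the norm is then at most $C\int_{-C}^C(1+|x_n+2t\xi_n|)^{-2}dt$, which tends to $0$. By \eqref{str}, it follows that in both cases
\begin{equation}\label{linlim}
\|U(\cdot)T_n\psi-\cT_nU_\infty(\cdot)\psi\|_{X(\R)}\to0\qquad\text{for all }\psi\in L^2.
\end{equation}

Let $\phi$ be the weak limit of $T_n^{-1}y_n(t_n+\tau_n)$. In the escaping case, $\phi=\phi_0$ by \eqref{linlim}. In the centered case, $U(\tau_n)U_0(-\tau_n)\phi_0$ converges strongly to some $\phi_1$; when $|\tau_n|\to\infty$, this follows from Duhamel's formula and \eqref{str}. Then $\ip\phi{\phi_1}=\|\phi_0\|_2^2$. So $\phi\ne0$ in both cases.

Translate $u_n$ in time so that the original initial time becomes $\theta_n=-t_n-\tau_n$. Then $\theta_n\to\theta\in[-\infty,+\infty]$ and
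\[
u_n(\theta_n)=U(\theta_n)(T_n\phi+f_n),\qquad T_n^{-1}f_n\wto0,\qquad\limsup\|f_n\|_2^2\le m_c^2-\|\phi\|_2^2.
\]

\medskip\noindent
\emph{Step 2: Decoupling.}
Let $w_n$ solve \eqref{nls} with $w_n(\theta_n)=U(\theta_n)f_n$. By the definition of $m_c$, the sequence $w_n$ is bounded in $X(\R)$. By Lemma~\ref{smooth.lem}(c), $\tilde w_n=\cT_n^{-1}w_n$ converges in $L^2_{\mathrm{loc}}$ and almost everywhere to some $w\in L^q_{t,x}$. In particular, $F(\tilde w_n)\wto F(w)$ in $L^{q'}_{t,x}$. For $\psi\in L^2$,
\[
\ip{w_n(t)}{U(t)T_n\psi}=\ip{f_n}{T_n\psi}+\int_{\theta_n}^t\ip{iF(w_n(t'))}{U(t')T_n\psi}\,dt'.
\]
Using \eqref{linlim}, we obtain in the limit $w(t)=i\int_\theta^tU_\infty(t-t')F(w(t'))dt'$. So $w=0$, by uniqueness. Now
\[
|F(z+z')-F(z)-F(z')|\lesssim|z||z'|^{p-1}+|z|^{p-1}|z'|.
\]
Since $\tilde w_n$ is bounded in $L^q_{t,x}$ and tends to $0$ almost everywhere, we deduce
\begin{equation}\label{decouple}
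\|F(\cT_nv+w_n)-F(\cT_nv)-F(w_n)\|_{L^{q'}_{t,x}}\to0\qquad\text{for all }v\in L^q(\R\times\rn).
\end{equation}

\medskip\noindent
\emph{Step 3: Conclusion.}
Suppose that we are in the escaping case, or that $\|\phi\|_2<m_c$. Let $v$ solve the nonlinear equation with propagator $U_\infty$, with $U_\infty(-t)v(t)\to\phi$ as $t\to\theta$. By Dodson's theorem or by the definition of $m_c$, $v$ is global and lies in $L^q_{t,x}$. By \eqref{escape} and \eqref{decouple}, $\cT_nv+w_n$ solves \eqref{nls} up to an error that tends to $0$ in $Y(\R)$. It is bounded in $X(\R)$, and by \eqref{linlim} it equals $u_n(\theta_n)+o(1)$ in $L^2$ at time $\theta_n$. By stability, $u_n$ is bounded in $L^q(\R\times\rn)$, contrary to the hypothesis.

So we are in the centered case, $\|\phi\|_2=m_c$, and $f_n\to0$ in $L^2$. If $\theta=\pm\infty$, the small data theory bounds $u_n$ on $\{\pm(t-\theta_n)\ge0\}$, which is again excluded. Hence $\theta$ is finite, and $u_n(\theta_n)\to U(\theta)\phi$.
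\end{proof}

For $f\in L^2\setminus\{0\}$, let $\ell(f)$ be the unique $\lambda>0$ such that $\int e^{-|x|^2/\lambda^2}|f|^2=\frac12\|f\|_2^2$. The map $\ell$ is continuous, and $\ell(D_\lambda f)=\lambda\ell(f)$. For a maximal solution $u\ne0$, let
\[
\cK_u=\overline{\big\{D_{\ell(u(t))}^{-1}u(t):0\le t<T_+\big\}}\subset L^2.
\]
If $u$ has mass $m_c$ and blows up forward, then Proposition~\ref{PS.prop} applies to $u(t_n+\cdot)$ whenever $t_n\uparrow T_+$. In that case $\cK_u$ is therefore compact.

\subsection{Approach to the ground state}

\begin{proposition}\label{seq.prop}
Let $u\ne0$ be a maximal solution such that $\cK_u$ is compact. Then $\cK_u$ contains some $g\in H^1$ with $E(g)\le0$.
\end{proposition}

\begin{proof}
Suppose not, and write $\lambda(t)=\ell(u(t))$.

\medskip\noindent
\emph{Step 1: Reductions.}
We may assume that $\inf_{t\ge0}\lambda(t)>0$. Otherwise, take $t_n\uparrow T_+$ with $\lambda(t_n)=\min_{[0,t_n]}\lambda\to0$, such that $D_{\lambda(t_n)}^{-1}u(t_n)$ converges. Let $\tilde u$ be the solution with the limit as initial value. For $t\le0$ in its lifespan, stability gives $\tilde u(t)=\lim D_{\lambda(t_n)}^{-1}u(t_n+\lambda(t_n)^2t)$. Hence $\ell(\tilde u(t))\ge1$ and $D_{\ell(\tilde u(t))}^{-1}\tilde u(t)\in\cK_u$. We then replace $u$ by the time reversal of $\tilde u$.

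By compactness and stability, there is $\tau_0>0$ such that the solutions with data in $\cK_u$ exist on $[0,\tau_0]$ and form a compact subset of $X([0,\tau_0])$. Define
\[
t_0=0,\qquad\nu_j=\lambda(t_j)^{-1},\qquad t_{j+1}=t_j+\tau_0\nu_j^{-2},\qquad I_j=[t_j,t_{j+1}],\qquad\Sigma_J=\sum_{j=0}^J\nu_j.
\]
Then, uniformly in $j$, we have $\nu_j\lesssim1$, $\lambda^{-1}\sim\nu_j$ on $I_j$, $\|u\|_{X(I_j)}\lesssim1$, and
\begin{equation}\label{tail}
\int_{I_j}\int_{|x|\ge\rho/\nu_j}|u|^q\,dx\,dt\to0\qquad\text{as }\rho\to\infty.
\end{equation}
By Lemma~\ref{energy.lem}(c) and scaling, there are $\kappa,\delta_1>0$ such that
\begin{equation}\label{coer}
E(w)\ge\kappa\big(\lambda(t)^{-2}+H(w)\big)\qquad\text{if }w\in H^1,\ \|w-u(t)\|_2\le\delta_1.
\end{equation}

Let $v$ be given by Proposition~\ref{shadow.prop} on $[0,t_J]$, with $\delta$ small. By \eqref{laws}, \eqref{gbound} and \eqref{Fest}, we have $|\frac d{dt}E(v)|\lesssim\lambda^{-2}\|v\|_{2^*}\|r\|_{2^*}$. Therefore, by \eqref{close},
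\begin{equation}\label{drift}
\int_0^{t_J}\Big|\frac d{dt}E(v)\Big|dt\lesssim\sum_{j<J}\nu_j^2\|r\|_{L^2(I_j;L^{2^*})}\lesssim\delta\,\Sigma_J^{1/2}.
\end{equation}

\medskip\noindent
\emph{Step 2: $\Sigma_J\to\infty$.}
Suppose that $\Sigma_J$ is bounded, so that $\nu_J\to0$. Take $t_*=t_J$ and $v_*=D_{\lambda(t_J)}w$, where $w$ is taken from a finite subset of $H^1$ which is a $\delta$-net for $\cK_u$. Then \eqref{coer} and \eqref{drift} give
\[
\kappa\nu_0^2\le E(v(0))\le C_\delta\nu_J^2+C\delta.
\]
This is false for $\delta$ small and $J$ large.

\medskip\noindent
\emph{Step 3: A slowly varying scale.}
We use a variant of the smoothing procedure of \cite{D0}. Put $\nu_j=\nu_0$ for $j<0$. A \emph{window} is a set of $n$ consecutive integers, where $n$ will be fixed later. Define
\[
\tilde\nu_j=\max_{\text{windows }P\ni j}\ \min_{k\in P}\nu_k.
\]
Let $C_1\ge1$ satisfy $C_1^{-1}\le\nu_{j+1}/\nu_j\le C_1$. Then $C_1^{-n}\nu_j\le\tilde\nu_j\le\nu_j$. Shifting windows shows that $C_1^{-1}\le\tilde\nu_{j+1}/\tilde\nu_j\le C_1$.

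If $\tilde\nu_j>\tilde\nu_{j+1}$, an optimal window for $j$ must end at $j$. Shifting it by one gives $\tilde\nu_{j+1}\ge\min\{\tilde\nu_j,\nu_{j+1}\}$, so that $\tilde\nu_{j+1}=\nu_{j+1}$. By symmetry, we obtain, uniformly in $n$,
\begin{equation}\label{contact}
\tilde\nu_j\ne\tilde\nu_{j+1}\quad\Longrightarrow\quad\tilde\nu_j\sim\nu_j.
\end{equation}
Each set $\{j:\tilde\nu_j>\theta\}$ is a union of windows. So its indicator function has at most $2+\frac2n\#\{0\le j\le J:\tilde\nu_j>\theta\}$ jumps on $\{0,\dots,J\}$. Integrating over $0<\theta<\sup_j\nu_j$ gives
\begin{equation}\label{var}
\sum_{j=0}^{J-1}|\tilde\nu_{j+1}-\tilde\nu_j|\le C+\frac2n\sum_{j=0}^J\tilde\nu_j.
\end{equation}

\medskip\noindent
\emph{Step 4: The Morawetz estimate.}
Now take $t_*=0$, with $v_*$ independent of $J$. Let $R$ be large, and let $\mu$ be affine on each $I_j$, with $\mu(t_j)=\tilde\nu_j/R$. Let $\chi$ be smooth and nonincreasing, with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Put $\psi(\rho)=\int_0^\rho\chi^2$ and
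\[
\chi_\mu=\chi(\mu|x|),\qquad b=\psi(\mu|x|)\frac x{|x|},\qquad w=\chi_\mu v,\qquad\Gamma(t)=\frac12\im\int\bar v\,b\cdot\nabla v.
\]
Since $\psi(\rho)\ge\rho\chi^2(\rho)$, the symmetric matrix $(\partial_jb_k)$ is bounded below by $\mu\chi_\mu^2$. Moreover, $b=\mu x$ for $|x|\le1/\mu$, and
\[
|b|\le\mu|x|,\qquad0\le\dv b\le N\mu,\qquad|\Delta\dv b|\lesssim\mu^3,\qquad\partial_tb=\mu'\chi_\mu^2x.
\]
We also have $\int\chi_\mu^2|\nabla v|^2=\int|\nabla w|^2+O(\mu^2)$. By \eqref{close} and \eqref{gbound}, $\|Bf\|_2\lesssim\mu\lambda^{-2}\delta$. Thus \eqref{mor} yields
\[
\Gamma'\ge\mu\Big(2E(w)-C\mu^2-C\delta\lambda^{-2}-C\int_{|x|\ge1/\mu}|v|^q\Big)-C\frac{|\mu'|}\mu H(w)^{1/2}.
\]
Since $\mu\lambda\lesssim1/R$, we have $\|w-u\|_2\le\delta_1$ for $\delta$ small and $R$ large. By \eqref{coer} and Young's inequality,
\[
\Gamma'\ge\mu\Big((2\kappa-CR^{-2}-C\delta)\lambda^{-2}-C\int_{|x|\ge1/\mu}|v|^q\Big)-C\frac{|\mu'|^2}{\mu^3}.
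\]
Integrate over $I_j$. By \eqref{contact}, the last term contributes $O(R|\tilde\nu_{j+1}-\tilde\nu_j|)$. By \eqref{tail} and \eqref{close}, we can fix $\delta$ and $R$, independently of $n$ and $J$, so that
\[
\Gamma(t_{j+1})-\Gamma(t_j)\ge\kappa_1R^{-1}\tilde\nu_j-CR\,|\tilde\nu_{j+1}-\tilde\nu_j|
\]
with $\kappa_1>0$. Now fix $n\gg R^2/\kappa_1$, sum over $j$, and use \eqref{var}. With constants independent of $J$, we get
\[
\Sigma_J\lesssim1+|\Gamma(t_J)|\lesssim1+H(v(t_J))^{1/2}\lesssim1+\Sigma_J^{1/4},
\]
where the last inequality follows from \eqref{coer} and \eqref{drift}. This contradicts Step~2.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sub.thm}]
By the definition of $m_c$, there is a sequence satisfying the hypotheses of Proposition~\ref{PS.prop}. By stability, its limit generates a solution $u$ which blows up forward, and which therefore has mass $m_c$. So $\cK_u$ is compact. Proposition~\ref{seq.prop} gives $g\in H^1$ with $\|g\|_2=m_c$ and $E(g)\le0$. By \eqref{GN}, $m_c=\Mgs$.
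\end{proof}

\section{Classification of minimal mass solutions}\label{class.sec}

From now on all solutions have mass $\Mgs$. The distance to the orbit of $Q$ is
\[
d(f)=\inf_{\gamma\in\R,\ \lambda>0}\|f-e^{i\gamma}D_\lambda Q\|_2.
\]
The orbit is closed in $L^2$. So if $d(u(t))$ vanishes at one time, then $u$ is a standing wave and $d(u(t))\equiv0$.

\subsection{Modulation}
When $d(u(t))$ is small, the implicit function theorem gives a unique decomposition
\begin{equation}\label{decomp}
u(t)=e^{i\gamma}D_\lambda(Q+\eps),\qquad\ip\eps{iQ}=\ip\eps{|x|^2Q}=0,\qquad\|\eps\|_2\sim d(u(t)).
\end{equation}
The parameters $\gamma$ (modulo $2\pi$) and $\lambda$ are $C^1$ functions of $u(t)\in L^2$. The mass constraint reads
\begin{equation}\label{masscon}
2\ip\eps Q=-\|\eps\|_2^2.
\end{equation}
We use the time variable $s$ defined by $ds=\lambda^{-2}dt$, and we set
\begin{gather*}
a=\lambda_s/\lambda,\qquad\omega=\gamma_s-1,\qquad\beta=\ip{i\eps}{\Lambda Q},\\
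\eta=\|\eps\|_2,\qquad\zeta=\|\eps\|_2+\|\eps\|_{2^*},\qquad\cR=F(Q+\eps)-F(Q)-V\eps.
\end{gather*}
The remainder satisfies
\begin{equation}\label{Rest}
\|\cR\|_{2_*}\lesssim\eta^\alpha\zeta,\qquad|\cR|\lesssim Q^{p-2}|\eps|^2+1_{\{N=3\}}|\eps|^{7/3}.
\end{equation}
The first bound is \eqref{Fest}. For the second, use Taylor's formula where $|\eps|\le Q/2$, and $|\cR|\lesssim|\eps|^p$ elsewhere; note that $p\le2$ for $N\ge4$. When $N=3$ we will use
\begin{equation}\label{three}
\int|\psi||\eps|^{7/3}\le\|\psi\|_2\,\eta^{1/3}\zeta^2.
\end{equation}

\begin{lemma}\label{mod.lem}
If $\eta(s_0)$ is small enough, then $u$ and the decomposition \eqref{decomp} are defined for $|s-s_0|\le1$. On this interval,
\begin{equation}\label{unit}
\eta(s)\sim\eta(s_0),\qquad\int_{s_0-1}^{s_0+1}\zeta^2ds\lesssim\eta(s_0)^2.
\end{equation}
The parameters are absolutely continuous, and almost everywhere
\begin{gather}
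|a|+|\omega|\lesssim\zeta,\qquad\big|a\|xQ\|_2^2-4\beta\big|\lesssim\zeta^2,\label{modeq}\\
\beta_s=\eta^2-\ip\cR{\Lambda Q}+\omega\ip\eps{\Lambda Q}-a\ip{i\eps}{\Lambda^2Q}.\label{betaeq}
\end{gather}
\end{lemma}

\begin{proof}
By the symmetries, we may assume that $t=\gamma=0$ and $\lambda=1$ at $s=s_0$. Stability gives $\|u-e^{it}Q\|_{X([-2,2])}\lesssim\eta(s_0)$. Hence $|\lambda-1|+|\gamma-t|\lesssim\eta(s_0)$ for $|t|\le2$. Since $Q,\Lambda Q\in L^2\cap L^{2^*}$, the upper bounds in \eqref{unit} follow. The lower bound follows by exchanging $s$ and $s_0$.

Let $\psi$ be a complex multiple of $Q$, $\Lambda Q$ or $|x|^2Q$. By Lemma~\ref{Q.lem}(a), the function $(t,\gamma,\lambda)\mapsto\ip{u(t)}{e^{i\gamma}D_\lambda\psi}$ is $C^1$ in $(\gamma,\lambda)$. It is absolutely continuous in $t$, with a derivative which is continuous in $(\gamma,\lambda)$ and locally $O(\|u(t)\|_{2^*})$. So the parameters are absolutely continuous, and the equation
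\[
i\eps_s=\cL\eps-\cR+\omega(Q+\eps)+ia\Lambda(Q+\eps)
\]
holds when tested against such $\psi$. Testing against $Q$ and $i|x|^2Q$, and using \eqref{alg} and \eqref{decomp}, we get
\[
\omega\|Q\|_2^2=O(\zeta)+O\big(\eta(|a|+|\omega|)\big),\qquad
a\|xQ\|_2^2=4\beta-\ip\cR{i|x|^2Q}+O\big(\eta(|a|+|\omega|)\big).
\]
By \eqref{Rest} and \eqref{three}, $\ip\cR{i|x|^2Q}$ is both $O(\zeta)$ and $O(\zeta^2)$, because $|x|^2Q^{p-1}\in L^{N/2}$. This proves \eqref{modeq}. Testing against $\Lambda Q$ and using \eqref{alg} and \eqref{masscon} gives \eqref{betaeq}.
\end{proof}

\subsection{A virial inequality in $L^2$}
Let $G_\tau=e^{\tau\Lambda}=D_{e^{-\tau}}$. For $R\ge4$, define
\[
\Lambda_R=\int_0^\infty\frac{G_\tau-G_{-\tau}}{2\tau}\,Re^{-R\tau}d\tau,\qquad
P_R=\int_0^\infty G_{-\tau}\,Re^{-R\tau}d\tau.
\]
In the spectral representation $\Lambda=i\xi$, these are the multipliers $iR\arctan(\xi/R)$ and $R/(R+i\xi)$. So $\Lambda_R$ is bounded and skew-adjoint on $L^2$, and both operators commute with dilations. As $R\to\infty$, $P_R$ and $P_R^*$ tend strongly to the identity, and $\Lambda_R\psi\to\Lambda\psi$ in $L^2$ whenever $\psi,\Lambda\psi\in L^2$.

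Both operators are also bounded on $L^{2^*}$. Indeed, in the variable $\log|x|$, and after multiplication by $|x|^{N/2^*}$, $G_\tau$ becomes $e^\tau$ times a translation. Thus $P_R$ and $P_R^*$ are bounded uniformly in $R$. The operator $\Lambda_R$ has the convolution kernel $\mathrm{p.v.}\,\frac R{2\tau}e^{\tau-R|\tau|}$, which is a multiple of a truncated Hilbert kernel plus an integrable function.

In the next lemma we set $H=+\infty$ on $L^2\setminus H^1$, so that $H$ is convex and lower semicontinuous on $L^2$.

\begin{lemma}\label{linvir.lem}
If $y\in X([t_1,t_2])$ solves $i\partial_ty=Ly+h$ with $h\in L^2_tL^{2_*}_x$, then
\[
\Big[\tfrac12\ip{iy}{\Lambda_Ry}\Big]_{t_1}^{t_2}\ge\int_{t_1}^{t_2}\big(H(P_Ry)+\ip h{\Lambda_Ry}\big)dt.
\]
\end{lemma}

\begin{proof}
By density, \eqref{str} and Fatou's lemma, we may assume that $y$ and $h$ are continuous with values in the domain of $L$. Then $\frac d{dt}\frac12\ip{iy}{\Lambda_Ry}=\ip{Ly+h}{\Lambda_Ry}$.

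Let $w=L^{1/2}y$, and let $\mu_w$ be its spectral measure for $-i\Lambda$. By homogeneity, $L^{1/2}G_\tau=e^\tau G_\tau L^{1/2}$. Using $\frac{\sinh\tau}\tau=\frac12\int_{-1}^1e^{-\theta\tau}d\theta$, we obtain
\begin{align*}
\ip{Ly}{\Lambda_Ry}&=\int_\R\int_0^\infty\frac{\sinh\tau}\tau\cos(\tau\xi)\,Re^{-R\tau}d\tau\,d\mu_w(\xi)\\
&=\frac12\int_\R\int_{-1}^1\frac{R(R+\theta)}{(R+\theta)^2+\xi^2}\,d\theta\,d\mu_w(\xi)
\ge\int_\R\frac{R^2}{(R+1)^2+\xi^2}\,d\mu_w(\xi).
\end{align*}
The last integral equals $H(P_Ry)$, because $L^{1/2}P_Ry=R(R+1+\Lambda)^{-1}w$.
\end{proof}

We define
\[
\cB_R=\beta+\tfrac12\ip{i\eps}{\Lambda_R\eps}.
\]
With $\Lambda$ in place of $\Lambda_R$, this would be the usual virial quantity $\frac12\im\int\bar u\,x\cdot\nabla u$.

\begin{proposition}\label{lyap.prop}
There are $R\ge4$ and $\kappa,\eta_1>0$ such that every solution of mass $\Mgs$ with $\eta(s)\le\eta_1$ satisfies
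\[
\cB_R(s+1)-\cB_R(s)\ge\kappa\,\eta(s)^2.
\]
\end{proposition}

\begin{proof}
By the symmetries, we take $s=0$, with $t=\gamma=0$ and $\lambda=1$ there.

\medskip\noindent
\emph{Step 1: A lower bound for the increment.}
The function $y=u-e^{i\gamma}D_\lambda Q=e^{i\gamma}D_\lambda\eps$ solves
\begin{equation}\label{yeq}
i\partial_ty=Ly+\lambda^{-2}e^{i\gamma}D_\lambda\big(-V\eps-\cR+\omega Q+ia\Lambda Q\big).
\end{equation}
Apply Lemma~\ref{linvir.lem}, change to the variable $s$, and add \eqref{betaeq}. The terms containing $\omega$ and $a$ add up to
\[
\omega\ip\eps{(\Lambda-\Lambda_R)Q}-a\ip{i\eps}{(\Lambda-\Lambda_R)\Lambda Q}=o_R(1)\zeta^2.
\]
Here $o_R(1)\to0$ as $R\to\infty$, uniformly with respect to the solution. By \eqref{Rest}, $|\ip\cR{\Lambda_R\eps}|\le C_R\eta^\alpha\zeta^2$. Since $\ip{V\eps}{G_{-\tau}\eps}=\ip{V(e^\tau\cdot)\eps}{G_\tau\eps}$ and $x\cdot\nabla V\in L^{N/2}$, we also have
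\begin{align*}
-\ip{V\eps}{\Lambda_R\eps}&=\frac12\int_0^\infty\Big\langle\frac{V(e^\tau\cdot)-V}\tau\,\eps,G_\tau\eps\Big\rangle Re^{-R\tau}d\tau\\
&=\frac12\ip{(x\cdot\nabla V)\eps}{P_R^*\eps}+o_R(1)\zeta^2.
\end{align*}
Using \eqref{unit}, we arrive at
\begin{multline}\label{incr}
\cB_R(1)-\cB_R(0)\ge\int_0^1\Big(\|\eps\|_2^2+H(P_R\eps)+\frac12\ip{(x\cdot\nabla V)\eps}{P_R^*\eps}-\ip\cR{\Lambda Q}\Big)ds\\
-\big(o_R(1)+C_R\eta(0)^\alpha\big)\eta(0)^2.
\end{multline}

\medskip\noindent
\emph{Step 2: Compactness.}
Suppose that the proposition is false. Then there are $R_n\to\infty$ and solutions $u_n$ such that $\eta_n=\|\eps_n(0)\|_2>0$ satisfies
\[
(1+C_{R_n})\eta_n^\alpha\to0,\qquad\limsup\eta_n^{-2}\big(\cB_{R_n}(1)-\cB_{R_n}(0)\big)\le0.
\]
Let $z_n=\eps_n/\eta_n$. By \eqref{unit}, this sequence is bounded in $L^\infty_sL^2_x\cap L^2_sL^{2^*}_x$ on $[0,1]$, and we may assume that $\int_0^1\|z_n\|_2^2ds\to m_0>0$.

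By \eqref{yeq}, \eqref{modeq} and Lemma~\ref{smooth.lem}(c), $y_n/\eta_n$ is precompact in $L^2_{\mathrm{loc}}([0,2]\times\rn)$. We have $\lambda_n\to1$ and $\gamma_n-s\to0$ uniformly. So, along a subsequence, $z_n\to z$ in $L^2_{\mathrm{loc}}([0,1]\times\rn)$, almost everywhere, and weakly in $L^2_s(L^2_x\cap L^{2^*}_x)$. Approximating a weight $\Theta\in L^{N/2}$ by bounded functions with compact support, we deduce
\begin{equation}\label{weight}
\Theta z_n\to\Theta z\ \text{ in }L^2_sL^{2_*}_x,\qquad\Theta|z_n|^2\to\Theta|z|^2\ \text{ in }L^1_{s,x}.
\end{equation}
By \eqref{decomp} and \eqref{masscon}, $z(s)$ is orthogonal to $Q$, $iQ$ and $|x|^2Q$ for almost every $s$.

\medskip\noindent
\emph{Step 3: Passage to the limit.}
Both $P_{R_n}z_n$ and $P_{R_n}^*z_n$ converge weakly to $z$ in $L^2_s(L^2_x\cap L^{2^*}_x)$. Hence $\liminf\int_0^1H(P_{R_n}z_n)\,ds\ge\int_0^1H(z)\,ds$. By \eqref{weight},
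\[
\int_0^1\ip{(x\cdot\nabla V)z_n}{P_{R_n}^*z_n}\,ds\to\int_0^1\ip{(x\cdot\nabla V)z}z\,ds.
\]
Since $Q>0$, Taylor's formula gives, almost everywhere,
\[
\eta_n^{-2}\re\cR_n\to\tfrac12(p-1)Q^{p-2}\big(p(\re z)^2+(\im z)^2\big).
\]
By \eqref{Rest} and \eqref{three}, $\eta_n^{-2}|\cR_n\Lambda Q|$ is at most $C(1+|x|)Q^{p-1}|z_n|^2$ plus a term that tends to $0$ in $L^1_{s,x}$. This majorant converges in $L^1_{s,x}$ by \eqref{weight}, so we may pass to the limit in the integral. As $(p-1)Q^{p-2}\Lambda Q=2Q^{p-1}+x\cdot\nabla Q^{p-1}$, we get
\[
\eta_n^{-2}\int_0^1\ip{\cR_n}{\Lambda Q}\,ds\to\int_0^1\Big(\ip{Vz}z+\frac12\ip{(x\cdot\nabla V)z}z\Big)ds.
\]
Divide \eqref{incr} by $\eta_n^2$ and let $n\to\infty$. The terms with $x\cdot\nabla V$ cancel. We find that $z\in L^2_sH^1_x$ and
\[
0\ge\Big(m_0-\int_0^1\|z\|_2^2ds\Big)+\int_0^1\ip{\cL z}z\,ds.
\]
The first term is nonnegative by weak convergence. So Lemma~\ref{Q.lem}(b) forces $z=0$. But then $m_0\le0$, a contradiction.
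\end{proof}

We fix $R$ as in Proposition~\ref{lyap.prop} and write $\cB=\cB_R$. We also fix $\eta_0>0$ so small that Lemma~\ref{mod.lem} and Proposition~\ref{lyap.prop} apply whenever $d(u(t))\le\eta_0$. A solution is called \emph{trapped} if $d(u(t))\le\eta_0$ on $[0,T_+)$. For a trapped solution we take $s=0$ at $t=0$. By Lemma~\ref{mod.lem}, $s$ then ranges over $[0,\infty)$.

\begin{corollary}\label{trap.cor}
If $u$ is trapped, then $\eta(s)\to0$ as $s\to\infty$. Moreover, there is $K\ge1$ such that, for $0\le s\le s'$,
\begin{equation}\label{decay}
\int_s^\infty\zeta^2\lesssim\frac1{1+s},\qquad\lambda(s')\lesssim\lambda(s),\qquad\lambda(s)^{-4}\lesssim(1+s)^K.
\end{equation}
\end{corollary}

\begin{proof}
We have $|\cB|\lesssim\eta$. Summing the inequality of Proposition~\ref{lyap.prop} gives $\sum_j\eta(j)^2<\infty$. So $\eta\to0$ by \eqref{unit}, and $\cB\to0$. Summing again and using \eqref{unit}, we get
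\begin{equation}\label{Best}
\Xi(s):=\int_s^\infty\zeta^2\lesssim\sum_{j\ge0}\eta(s+j)^2\lesssim-\cB(s)\lesssim\eta(s).
\end{equation}
Thus $\Xi^2\lesssim\zeta^2=-\Xi'$, which gives the first bound.

By \eqref{Best}, $\cB\le0$, so $\beta\le C\eta^2$. Then $a\le C\zeta^2$ by \eqref{modeq}, and integration gives the second bound. Finally, $\int_s^{2s+1}|a|\lesssim(1+s)^{1/2}\,\Xi(s)^{1/2}\lesssim1$, which gives the third.
\end{proof}

\subsection{Classification}

\begin{proposition}\label{rigid.prop}
A trapped solution is of the form \eqref{wave} if $T_+=+\infty$, and of the form \eqref{pc}, with $T=T_+$, if $T_+<+\infty$.
\end{proposition}

\begin{proof}
In Steps 1 and 2 we assume that $T_+=+\infty$. We will show that $u(0)$ is a limit of $H^1$ functions whose energies tend to zero.

\medskip\noindent
\emph{Step 1: Choice of times.}
Let $\theta=1/(4K)$. Since $\int_0^\infty\lambda^2ds=T_+=+\infty$, there are $\sigma_n\to\infty$ with $\lambda(\sigma_n)^2\ge\sigma_n^{-1-\theta}$. By the second bound in \eqref{decay},
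\begin{equation}\label{lamlow}
\lambda^{-2}\lesssim\sigma_n^{1+\theta}\quad\text{on }[0,\sigma_n].
\end{equation}
By the first bound, there is $s_n\in[\sigma_n/2,\sigma_n]$ with $\delta_n:=\eta(s_n)\lesssim1/\sigma_n$. Set
\[
\Phi_n=\int_0^{s_n}\lambda^{-4}\zeta^2ds.
\]
For $s\le\sigma_n^{1/K}$ we use the third bound in \eqref{decay}. For larger $s$ we use \eqref{lamlow} and the first bound. This gives $\Phi_n\lesssim\sigma_n+\sigma_n^{2+2\theta-1/K}=o(\sigma_n^2)$. Hence
\begin{equation}\label{gain}
\delta_n\Phi_n^{1/2}\to0.
\end{equation}

\medskip\noindent
\emph{Step 2: The energy of the approximation.}
Since $\eps$ is continuous and tends to $0$ in $L^2$, the functions $D_\lambda^{-1}u=e^{i\gamma}(Q+\eps)$ lie in a compact set. Apply Proposition~\ref{shadow.prop} on the time interval corresponding to $0\le s\le s_n$. We take for $t_*$ its right endpoint, and $v_*=e^{i\gamma(s_n)}D_{\lambda(s_n)}Q$. Write the resulting functions as
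\[
v_n=e^{i\gamma}D_\lambda w,\qquad w=Q+\eps+\rho,\qquad f=\lambda^{-2}e^{i\gamma}D_\lambda\tilde g.
\]
By \eqref{close} and \eqref{gbound}, $\tilde g$ is supported in $\Omega$ and
\[
\sup_{[0,s_n]}\|\rho\|_2^2+\int_0^{s_n}\|\rho\|_{2^*}^2ds\lesssim\delta_n^2,\qquad\|\tilde g\|_{C^2}\lesssim\|\rho\|_{2^*}.
\]
Define
\[
m=\tfrac12\big(\|v_n\|_2^2-\Mgs^2\big)=\ip{Q+\eps}\rho+\tfrac12\|\rho\|_2^2,\qquad\mathcal E_n=E(v_n)+\lambda^{-2}m.
\]
Then $\mathcal E_n(s_n)=0$ and $|m|\lesssim\|\rho\|_{2^*}+\delta_n\zeta+\delta_n^2$. By \eqref{laws},
\[
\frac{d\mathcal E_n}{ds}=\lambda^{-2}\Big(\ip{Lw+w-F(w)}{-i\tilde g}-2am\Big).
\]
In the first term, subtract \eqref{gs}, move $L$ onto $\tilde g$, and use \eqref{Fest}. This term is then $O(\|\eps+\rho\|_{2^*}\|\tilde g\|_{C^2})$. Since $|a|\lesssim\zeta$, the Cauchy--Schwarz inequality and \eqref{lamlow} give
\begin{align*}
|\mathcal E_n(0)|&\lesssim\int_0^{s_n}\lambda^{-2}\big(\zeta\|\rho\|_{2^*}+\delta_n\zeta^2+\delta_n^2\zeta+\|\rho\|_{2^*}^2\big)ds\\
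&\lesssim\delta_n\Phi_n^{1/2}\big(1+\delta_n\sigma_n^{1/2}\big)+\delta_n^2\sigma_n^{1+\theta}.
\end{align*}
The right-hand side tends to $0$, by \eqref{gain} and $\delta_n\lesssim1/\sigma_n$. Moreover $v_n(0)\to u(0)$ in $L^2$, so $m(0)\to0$ and $E(v_n(0))\to0$. By Lemma~\ref{energy.lem}(b), $u(0)\in H^1$ and $E(u(0))\le0$. By \eqref{varchar} and uniqueness, $u$ is of the form \eqref{wave}.

\medskip\noindent
\emph{Step 3: Finite lifespan.}
Suppose now that $T=T_+<+\infty$. By \eqref{modeq} and \eqref{decay}, $\lambda(s+s')/\lambda(s)\to1$ as $s\to\infty$, for each fixed $s'$. So Fatou's lemma gives
\[
\frac{T-t}{\lambda(s)^2}=\int_0^\infty\frac{\lambda(s+s')^2}{\lambda(s)^2}\,ds'\to\infty\qquad\text{as }t\uparrow T.
\]
The pseudo-conformal transformation
\[
u(t)=e^{-i\frac{|x|^2}{4(T-t)}}D_{T-t}\,\hat u\Big(\frac1{T-t}\Big)
\]
defines a solution $\hat u$ on $[1/T,+\infty)$, with mass $\Mgs$. It satisfies
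\[
d\Big(\hat u\Big(\frac1{T-t}\Big)\Big)\le\eta+\Big\|\Big(e^{i\frac{\lambda^2|x|^2}{4(T-t)}}-1\Big)Q\Big\|_2\to0\qquad\text{as }t\uparrow T.
\]
Thus a time translate of $\hat u$ is trapped and has infinite forward lifespan. By Step~2, $\hat u=W_{\lambda_0,\gamma_0}$ for some $\lambda_0$ and $\gamma_0$. This means that $u=S_{T,\lambda_0,\gamma_0}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main.thm}]
\emph{Step 1.}
Since $m_c=\Mgs$, the set $\cK_u$ is compact. By Proposition~\ref{seq.prop} and \eqref{varchar}, there are $t_n\in[0,T_+)$ with $d(u(t_n))\to0$. If the $t_n$ have a limit point in $[0,T_+)$, then $d(u(t))$ vanishes there and $u$ is a standing wave. So we may assume that $t_n\uparrow T_+$.

\medskip\noindent
\emph{Step 2.}
We claim that $d(u(t))\le\eta_0$ for all $t$ close to $T_+$. Suppose not. Then, for large $n$, there is a last time $t_n'<t_n$ with $d(u(t_n'))=\eta_0$, and $t_n'\to T_+$. By Proposition~\ref{PS.prop}, along a subsequence, $D_{\lambda_n}^{-1}u(t_n')$ converges in $L^2$ for some $\lambda_n>0$. Let $\tilde u$ be the maximal solution with the limit as initial value, and let $\tilde T$ be its forward lifespan. Then $d(\tilde u(0))=\eta_0$, so $\tilde u$ is not a standing wave. Also, $\tilde u$ does not scatter backward. Otherwise stability would bound $\|u\|_{L^q([0,t_n']\times\rn)}$ uniformly in $n$.

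Put $\theta_n=(t_n-t_n')/\lambda_n^2$. If $\theta_n$ had a limit point $\theta\in[0,\tilde T)$, stability would give $d(\tilde u(\theta))=0$, and $\tilde u$ would be a standing wave. Hence $\liminf\theta_n\ge\tilde T$. Since $d(u(t))\le\eta_0$ on $[t_n',t_n]$, stability shows that $\tilde u$ is trapped. By Proposition~\ref{rigid.prop}, $\tilde u$ is then of the form \eqref{pc}. But such solutions scatter backward. This contradiction proves the claim.

\medskip\noindent
\emph{Step 3.}
By Step~2, a time translate of $u$ is trapped. The families \eqref{wave} and \eqref{pc} are invariant under time translations, so Proposition~\ref{rigid.prop} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{main.cor}]
Part (a) follows from Theorem~\ref{main.thm}, time reversal and Lemma~\ref{Q.lem}(a). In (b), Lemma~\ref{forced.lem} with $f=0$ shows that $u$ stays in $H^1$ and conserves its energy. The conclusion is clear for a standing wave. Otherwise $u$ scatters forward, so $\{U(-t)u(t):t\ge0\}$ is precompact in $L^2$. Since $U$ is a bounded group on $H^1$, the high frequency part of $u(t)$ is then small in $L^2$, uniformly in $t\ge0$. This is all that the proof of Lemma~\ref{energy.lem}(a) requires, and we obtain $H(u(t))\le4E(u_0)+C$.
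\end{proof}

\end{document}
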